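# A short proof that computable isomorphism is $\Pi^0_2$-graphable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arant proved that, for every computable language, computable isomorphism of structures on $\mathbb N$ is the connectedness relation of a $\Pi^0_2$ graph of diameter 2. We give a short, self-contained proof. It replaces Arant's analysis of the relations of a structure by a pigeonhole argument on finite orbits, and it treats all languages at once.

## 1. Introduction

A *graphing* of an equivalence relation $E$ is a simple undirected graph whose connected components are the $E$-classes. It has *diameter at most $\ell$* if any two equivalent points are joined by a path of length at most $\ell$. All pointclasses below are lightface.

Let $\mathcal L$ be a computable language, which may contain relation, function and constant symbols. Let $X$ be the space of $\mathcal L$-structures with universe $\mathbb N$. Write $x\cong^c y$ if some computable permutation of $\mathbb N$ is an isomorphism from $x$ to $y$. This relation is $\Sigma^0_3$.

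**Theorem 1** (Arant [1, Theorem 6.3 and Corollary 6.6])**.** *For every computable language, $\cong^c$ has a $\Pi^0_2$ graphing of diameter at most 2.*

The diameter can be made exactly 2 unless $\cong^c$ is equality; see the remark ending Section 2.

**Previous work.** The only earlier proof I know is Arant's. For a relational language, it considers all relations obtained from the basic ones by permuting and identifying variables. An induction on arity shows that either one of these is a "coding relation" or the structure is definable from equality. In the first case, the proof selects the least coding relation and the least suitable parameters. It then stores a number in that relation by a case-by-case construction with transpositions. Function symbols are handled by a separate reduction.

By a result of Shinko and Weilacher, $\Pi^0_2$ cannot be replaced by $\Sigma^0_2$ for nontrivial relational languages [1, Theorem 3.9 and Corollary 3.10]. Borel graphings are known for isomorphism [2] and for all Borel actions of Polish groups [3]. Those theorems do not give the arithmetical bound needed here.

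**What is new.** We keep Arant's outer strategy, which is folklore for Turing equivalence [1, Proposition 2.2]: two equivalent points are joined to a third point that carries a bound on the relevant program indices. The difficulty is to store that bound in a structure $y$. We store it as

> the least $n$ such that some permutation of $\{0,\dots,n-1\}$ makes $y$ lexicographically smaller.

This removes the coding relations, the induction on arity, the choice of parameters, the construction by cases, and the reduction to relational languages. Using lexicographic minima in orbits is a familiar device, as in the Slaman–Steel marker lemma (see [4]), but no result of that theory is needed.

Section 2 is the entire proof. Section 3 records a generalization with the same proof. Section 4 gives a short proof of the other result highlighted in [1], on Friedman–Stanley jumps, and removes one of its hypotheses.

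## 2. Proof of Theorem 1

### Notation

Identify a structure with its table of values. The table has one entry for each symbol and each tuple of arguments, and the entry is 0 or 1 for a relation symbol and a natural number otherwise. List the positions of the table computably, give $X$ the product topology, and order $X$ lexicographically. The strict linear order $<$ is $\Sigma^0_1$.

For a permutation $g$ of $\mathbb N$, let $gx$ be the structure for which $g\colon x\to gx$ is an isomorphism. Each entry of $gx$ depends on finitely many values of $g$ and $g^{-1}$. Hence $g\mapsto gx$ is continuous for pointwise convergence of permutations.

Let $S_n$ be the finite group of permutations fixing every $i\ge n$. The union $S=\bigcup_n S_n$ is dense in the group of all permutations, and it acts computably on $X$.

Define
$$
r(y)=\min\{n : \sigma y<y\text{ for some }\sigma\in S_n\},
$$
where $\min\emptyset=\infty$. The condition $r(y)\le n$ says that $(\exists\sigma\in S_n)\ \sigma y<y$, so it is $\Sigma^0_1$ in $(y,n)$.

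### Two lemmas

The first lemma is a standard fact, whose proof we include.

**Lemma 2.** *If the orbit $Sz$ is finite, then every permutation of $\mathbb N$ fixes $z$.*

*Proof.* The transpositions $(i\ \ i{+}1)$ converge to the identity and map the finite set $Sz$ to itself. By continuity, one of them fixes $Sz$ pointwise. Its conjugates in $S$ then do so too. These are all the transpositions, and they generate $S$. Thus $S$ fixes $z$, and by density so does every permutation. ∎

**Lemma 3.** *If $Sz$ is infinite, then for infinitely many $n$ there is $y\in S_nz$ with $r(y)=n$.*

*Proof.* Each $S_nz$ is finite, so $S_{n-1}z\ne S_nz$ for infinitely many $n$. For such an $n$, the set $S_nz$ splits into at least two $S_{n-1}$-orbits. Choose one that does not contain $\min S_nz$, and let $y$ be its least element. Then $y$ is least in $S_{n-1}y$ but not in $S_ny=S_nz$. That is, $r(y)=n$. ∎

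### The graph

Write $E$ for $\cong^c$. Let $P(e,x,y)$ say that the $e$th partial computable function $\varphi_e$ is an isomorphism from $x$ to $y$, so that
$$
xEy\iff \exists e\,P(e,x,y).
$$
The relation $P$ is $\Pi^0_2$. Indeed, totality and surjectivity are $\Pi^0_2$, and any failure of a total $\varphi_e$ to be injective or to preserve a symbol is witnessed by a finite computation. Put
$$
\begin{aligned}
C(n,x,y)&\iff(\exists e\le n)(\exists\sigma\in S_n)\ P(e,x,\sigma y),\\
R(x,y)&\iff \exists n\,[\,r(y)\le n\,]\ \wedge\ \forall n\,[\,r(y)\le n\to C(n,x,y)\,].
\end{aligned}
$$

The quantifiers in $C$ are bounded, so $C$ is $\Pi^0_2$. Since $r(y)\le n$ is $\Sigma^0_1$, the relation $R$ is also $\Pi^0_2$. As $C$ is monotone in $n$, the relation $R(x,y)$ says exactly that $r(y)$ is finite and $C(r(y),x,y)$ holds. In particular, it implies $x\,E\,\sigma y\,E\,y$ for some $\sigma\in S$. Therefore
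$$
xGy\iff x\ne y\ \wedge\ \bigl(R(x,y)\vee R(y,x)\bigr)
$$
defines a $\Pi^0_2$ graph contained in $E$.

Now let $x$ and $x'$ be distinct and equivalent. By Lemma 2, their class contains a point $z$ with $Sz$ infinite, for instance $z=x$. Choose $e,e'$ with $P(e,x,z)$ and $P(e',x',z)$.

By Lemma 3, for infinitely many $n\ge\max(e,e')$ there is $y\in S_nz$ with $r(y)=n$. For each such $y$ we have $z=\sigma y$ for some $\sigma\in S_n$. Hence $C(n,x,y)$ and $C(n,x',y)$ hold, and so do $R(x,y)$ and $R(x',y)$.

Different values of $n$ give different points $y$. Thus $x$ and $x'$ have infinitely many common neighbours in $G$. This proves Theorem 1. ∎

**Remark (diameter exactly 2).** Suppose $\cong^c$ is not equality. By density, some $\sigma\in S$ moves some structure. The set $\{a:\sigma a\ne a\}$ is then open and nonempty, so it contains a computable structure $a$. Delete the edge $\{a,\sigma a\}$ from $G$, if it is present. The graph remains $\Pi^0_2$, distinct equivalent points still have common neighbours, and $a$ and $\sigma a$ are at distance exactly 2.

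## 3. What else the proof gives

Call a structure *trivial* if every permutation of $\mathbb N$ fixes it.

**Theorem 4.** *Let $k\ge2$, and let $E$ be a $\Sigma^0_{k+1}$ equivalence relation on $X$. Suppose that*

- *(a) $x\,E\,\sigma x$ for all $x\in X$ and $\sigma\in S$;*
- *(b) every class with more than one element contains a nontrivial structure.*

*Then $E$ has a $\Pi^0_k$ graphing of diameter at most 2.*

*Proof.* Write $xEy\iff\exists e\,P(e,x,y)$ with $P$ in $\Pi^0_k$, and define $C$, $R$ and $G$ as above. They are $\Pi^0_k$, and $G\subseteq E$ by (a). Given distinct equivalent $x,x'$, condition (b) and Lemma 2 supply a point $z$ in their class with $Sz$ infinite. The rest of the argument is unchanged. ∎

The related results of [1] follow at once.

* **Sets.** With a single unary predicate, $X=2^{\mathbb N}$ and $\cong^c$ is 1-equivalence. The trivial structures are $\emptyset$ and $\mathbb N$. Theorem 4, with $k=2$, applies to many-one equivalence, since these two sets form singleton classes. It applies to Turing equivalence, since their class contains $\{0\}$.

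* **Computable biembeddability.** This relation is $\Sigma^0_3$ and satisfies (a). For (b), suppose $f$ embeds $x'$ into a trivial structure $x$. Any one entry of the table of $x'$ involves finitely many elements of $\mathbb N$. Choose a permutation $g$ agreeing with $f$ on them. Then $x'$ agrees with $g^{-1}x=x$ at that entry. Hence $x'=x$.

* **Invariant classes.** Restricting $G$ to an isomorphism-invariant $\Pi^0_2$ class, such as the linear orders, gives a $\Pi^0_2$ graphing of $\cong^c$ on that class with diameter at most 2.

## 4. Friedman–Stanley jumps

This section is not needed for Theorem 1. For an equivalence relation $E$ on $Y$, the jump $E^+$ relates $x,y\in Y^{\mathbb N}$ when the two sequences meet the same $E$-classes.

**Theorem 5.** *Let $k,\ell\ge2$, and let $Y$ be a recursive Polish space. If $E$ has a $\Pi^0_k$ graphing of diameter at most $\ell$, then so does $E^+$.*

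Arant [1, Theorem 7.1] proves this when $Y$ has a $\Sigma^0_1$ strict linear order. His case of a $\Sigma^0_{k-1}$ graphing of $E$ is included, since $\Sigma^0_{k-1}\subseteq\Pi^0_k$. We follow the form of his graph, but store bounds by repeating terms, which requires no order.

*Proof.* Write $a\sim b$ if $a,b\in Y$ are equal or adjacent. For $z\in Y^{\mathbb N}$, let $r_n(z)$ be the least $m$ such that $z_j\ne z_{j+1}$ for at least $3n+2$ values $j<m$, or $\infty$ if there is none. The condition $r_n(z)\le m$ is $\Sigma^0_1$. Let $R(x,z)$ hold if either

- (i) $x_n\sim z_n$ for all $n$; or
- (ii) for all $n$, $r_n(z)$ is finite and there are $i,j\le r_n(z)$ with $x_n\sim z_j$ and $x_i\sim z_n$.

Expressing the bounds as in Section 2 shows that $R$ is $\Pi^0_k$. Each clause implies $xE^+z$. Our graph is the symmetrization of $R$ with the diagonal removed.

Let $xE^+y$. Consider walks of the form
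$$
x_p=w^0\sim w^1\sim\dots\sim w^\ell=y_q,
$$
each recorded with its indices $p,q$. Choose such walks $W_0,W_1,\dots$ so that $W_{3n}$ starts at $x_n$, $W_{3n+1}$ ends at $y_n$, and the terms $W_{3n+2}$ repeat each of these walks infinitely often. Replace each $W_s$ by a block of $p+q+1$ copies of itself, called block $s$. Let $z^t\in Y^{\mathbb N}$ list the vertices $w^t$ of the resulting sequence of walks. By (i), $R(z^t,z^{t+1})$ holds for all $t<\ell$.

We claim that $R(x,z^1)$ holds. If $z^1$ is constant, then (i) applies. Otherwise $z^1$ takes two different values infinitely often, so $m=r_n(z^1)$ is finite for each $n$. Changes of value occur only between blocks, so blocks $0,\dots,3n+1$ all lie before position $m$. Block $3n$ gives $j<m$ with $x_n\sim z^1_j$. Position $n$ lies in one of the blocks $0,\dots,n$. That block has length $p+q+1\le m$, so it gives $p<m$ with $x_p\sim z^1_n$. Thus (ii) holds.

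The same argument, using block $3n+1$ and the index $q$, gives $R(y,z^{\ell-1})$. So consecutive terms of $x,z^1,\dots,z^{\ell-1},y$ are equal or adjacent, and $x,y$ are at distance at most $\ell$. ∎

## References

[1] T. Arant, *Graphings of arithmetical equivalence relations*, arXiv:2505.14920, 2025.

[2] T. Arant, A. S. Kechris and P. Lutz, *Borel graphable equivalence relations*, arXiv:2409.08624, 2024.

[3] X.-Y. Hu, *Borel graphings of Polish group actions*, arXiv:2612.11812, 2026.

[4] A. S. Kechris and B. D. Miller, *Topics in Orbit Equivalence*, Lecture Notes in Mathematics 1852, Springer, 2004.
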